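\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{stmt}{}[subsection]
\newcommand{\R}{\mathbb R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\centerline{\LARGE Soft $S$-immersions without wrinkles}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive the Eliashberg--Mishachev $h$-principle for soft $S$-immersions
directly from the Smale--Hirsch theorem. The argument also extends to closed
target surfaces.
\end{abstract}

\tableofcontents

\section{Maps with a prescribed fold}

Fix a closed connected manifold $V$ and a manifold $W$ without boundary, both
of dimension $q\ge2$. Fix also a {\bf non-empty} closed hypersurface
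$S\subset V$, possibly one-sided. An {\it $S$-immersion} is a map $V\to W$
which is an immersion outside $S$ and is equivalent to $(x,t)\mapsto(x,t^2)$
near each point of $S$. Eliashberg and Mishachev \cite{EM11} showed that, once
certain exceptional maps are discarded, $S$-immersions satisfy the parametric
$h$-principle. We give a proof in which the only $h$-principle assumed is the
Smale--Hirsch theorem. It is recalled in Section \ref{s:app}.

\medskip
{\bf Remarks.}
{\bf 1.} The statement and its surjectivity part go back to
\cite{El70,El72}. The proof in \cite{EM11}, surveyed in \cite{AG24}, rests on
the fibered Wrinkling Theorem of \cite{EM97}. It collects wrinkles in one
component of $V\setminus S$, pushes zigzags through $S$ until they reach that
component, wrinkles once more to create further zigzags, and cancels each
wrinkle against a zigzag of its own.

{\bf 2.} Two observations let us dispense with these steps. First, the
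Smale--Hirsch theorem solves the problem outside a ball, and the ball can be
put next to whichever zigzag is available. So no zigzag has to cross $S$.
Second, the ball can be filled by pleating, and an isotopy threads a
{\it single} zigzag through the places where the pleats are needed. The
filling is then given by an explicit formula. No singularity other than the
given fold ever appears.

{\bf 3.} From \cite{EM11} we take the notion of a zigzag and its relation to
softness, the idea of making zigzags long and letting them absorb folds, the
use of general position or of a foliation to keep zigzags disjoint, and the
ordering of the components of $V\setminus S$. Whatever we need of this is
proved below. Pleating along a family of immersed slices is due to Po\'enaru
\cite{Po66}; see also \cite{Gr86}, and \cite{EM97,FPT23} for its role in
wrinkling. Patching over the parameter space by means of disjoint local models
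is used in \cite{EM11} and, for overtwisted discs, in \cite{BEM15}.

\subsection{Formal $S$-immersions}\label{ss:formal}

A {\it formal immersion} is a fiberwise bijective map of tangent bundles. A
{\it formal $S$-immersion} is a bundle map $F:TV\to TW$ whose determinant
vanishes exactly on $S$, and does so transversally, and whose kernel along $S$
is transversal to $S$. A bundle map is {\it holonomic} where it is the
differential of the map which it covers. A map $f$ is an $S$-immersion if and
only if $df$ is a formal one. Thus the space $\fM$ of $S$-immersions is
embedded by $d$ in the space $\fm$ of formal $S$-immersions.

Take coordinates $(x,t)$ in which $S=\{t=0\}$ and $\p_t$ spans the kernel of
$F$. Then $F\p_x,\ t^{-1}F\p_t$ is a smooth frame. So formal $S$-immersions
with a given kernel amount to fiberwise isomorphisms $T_SV\to TW$. Here $T_SV$
is $TV$ reglued along $S$ by a reflection; it is locally framed by
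$\p_x,\ \mathrm{sign}(t)\,\p_t$. The possible kernels form an affine space, and
we can {\it turn the kernel} of $F$ into any other by composing $F$ with a
path of shears of $TV$ supported near $S$. Hence $d:\fM\to\fm$ is, up to a
homotopy equivalence of the target, the folded differential of \cite{EM11}.

The same frame shows that if $\pi$ is an $S$-immersion into any manifold, with
the same kernel as $F$, then
\begin{equation}\label{e:div}
F=\wt F\circ d\pi
\end{equation}
for a unique smooth field $\wt F$ of linear isomorphisms.

Throughout, $K$ is a disc of any dimension $k\ge0$, and families are
continuous in the $C^\infty$ topology. The time of a homotopy is
$\lambda\in[0,1]$. To {\it damp} a formal homotopy is to replace $\lambda$ by
$\lambda\rho$, where $\rho$ is a cut-off function.

\subsection{Taut and soft $S$-immersions}

Near $S$ an $S$-immersion $f$ has a {\it local involution}, which exchanges the
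two sheets of the fold. The map $f$ is {\it taut} if $f\circ\alpha=f$ for an
involution $\alpha$ of the whole of $V$ with fixed point set $S$. Such an
$\alpha$ necessarily extends the local involution. The other $S$-immersions
are {\it soft}, and form the space $\fM_{soft}$.

\begin{stmt}\label{t:main}
{\bf (The $h$-principle for soft $S$-immersions, \cite{EM11})}
If $q\ge3$, or if $q=2$ and $W$ is open, then $d:\fM_{soft}\to\fm$ is a weak
homotopy equivalence.
\end{stmt}

The assumption on $W$ serves only to find disjoint zigzags in Section
\ref{s:zig}. In \ref{ss:closed} we show that it can be dropped.

\section{Zigzags}\label{s:zig}

In this section $q\ge3$, or $q=2$ and $W$ is open. In the second case we fix a
function $\phi:W\to\R$ without critical points and the foliation $\F$ by its
gradient lines.

\subsection{Zigzags of a soft map}

A {\it zigzag} of $f\in\fM$ is an embedded arc $\gamma:[a,b]\to V$ such that
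$f\circ\gamma=c\circ u$, where $c$ is an embedded arc in $W$ and $u$ is a
function with the following properties:
\begin{itemize}
\item its only critical points are an interior maximum followed by an interior
minimum, both non-degenerate, and these two points make up $\gamma^{-1}(S)$;
\item $u(a)<u(b)$.
\end{itemize}

\begin{stmt}\label{l:crit}
{\bf (Softness and zigzags)}
An $S$-immersion with a zigzag is soft. Conversely, a soft map $f$ has a
zigzag whose arc $c$ is transversal to $f$ and, if $q=2$, lies in a leaf of
$\F$.
\end{stmt}

\begin{proof}
The critical points divide a zigzag into three branches. A global involution
would exchange adjacent branches near their common end. By uniqueness of lifts
through $f|_{V\setminus S}$, it would exchange them as far as both are defined.
Since $u(a)<u(b)$, some point of $c$ is covered by all three branches. Its
middle preimage would be sent to both of the others, which is impossible.

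Now let $f$ be soft. Cut $V$ along $S$ and use $t^2$ as the normal coordinate
at the boundary. We get a compact manifold $M$, an immersion $\ol f:M\to W$,
and a free involution $\sigma$ of $\p M$ which glues $M$ back into $V$. Every
component of $M$ has boundary. Extend $\ol f$ as an immersion to
$M^+=M\cup(\text{open collar})$, and put
\begin{gather*}
P=\{(x,x')\in M^+\times M^+:\ x\ne x',\ \ol f(x)=\ol f(x')\},\\
P_0=P\cap(M\times M),\qquad \Gamma=\{(x,\sigma x):\ x\in\p M\}.
\end{gather*}
Then $P$ is a $q$-manifold whose projections to $M^+$ and to $W$ are local
diffeomorphisms. The set $P_0$ is compact, because $\ol f$ is locally
injective. Near the hypersurface $\Gamma$ it consists of one side of $\Gamma$,
which we call the {\it inner} side. We claim that
\begin{equation}\label{e:nodomain}
\text{$\Gamma$ bounds no compact domain $X\subset P_0$.}
\end{equation}
Otherwise the first projection $X\to M$ would take interior to interior, and
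boundary bijectively to boundary. It would thus be a one-sheeted covering. So
$X$ would be the graph of a fixed point free map $\alpha:M\to M$ which extends
$\sigma$ and satisfies $\ol f\circ\alpha=\ol f$. Uniqueness of lifts gives
$\alpha^2=\mathrm{id}$, and $f$ would be taut.

Call a path $(x(r),x'(r))$, $r\in[0,1]$, in $P_0$ an {\it escape path} if
\begin{itemize}
\item it starts on $\Gamma$, and both coordinates lie in $\Int M$ for $0<r<1$;
\item it ends outside $\Gamma$, with a coordinate, say $x(1)$, on $\p M$;
\item its image $c$ in $W$ is an embedded arc transversal to $f$.
\end{itemize}
An escape path yields the required zigzag. Go back along $x'$ from $x'(1-\e)$
to $x'(0)$, which is the same point of $V$ as $x(0)$. Follow $x$ to $x(1)$.
Then cross $S$ and follow the mirror image of $x$ down to $r=1-2\e$. This arc
is embedded for small $\e$, since $x(1)$ and $x'(1)$ are different points of
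$V$. It is a zigzag with $u=-r$. It remains to find an escape path.

\smallskip
{\sc Case $q\ge3$.}
By \eqref{e:nodomain}, some component of $P\setminus\Gamma$ adjacent to the
inner side of $\Gamma$ is not contained in $P_0$. So there is a path which
crosses $\Gamma$ once, inwards, and ends outside $P_0$. By general position its
image in $W$ is embedded and transversal to $f$. Follow it from $\Gamma$ until
a coordinate first returns to $\p M$.

\smallskip
{\sc Case $q=2$.}
Lift $\F$ to $P$. Call a leaf {\it regular} if it lies over a leaf transversal
to $f$. By Sard's theorem the regular leaves fill a dense subset of $P$. From
each point where a regular leaf crosses $\Gamma$, follow the leaf inwards until
a coordinate returns to $\p M$ (indefinitely, if none does). Suppose that none
of these segments is an escape path, so that they can end only on $\Gamma$. Let
$X_0\subset P_0$ be their union. Let $\xi$ be the characteristic function of
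$X_0$, {\it considered on the regular leaves only}. Along such a leaf $\xi$ is
locally constant outside $\Gamma$. At $\Gamma$ it jumps from $0$ on the outer
side to $1$ on the inner side.

On a small foliated neighborhood of a point $v\in P$, put $\xi_v=\xi$ if
$v\notin\Gamma$, and $\xi_v=\xi-\mathbf 1_{P_0}$ if $v\in\Gamma$. Then $\xi_v$
is constant on every regular plaque, and any two of these functions differ by a
locally constant one. Hence
$$E=\{v\in P:\ \xi_v\text{ is not constant on any neighborhood of }v\}$$
is a closed union of leaves. It lies in the compact set $P_0$. But $\phi$
increases along the leaves and so has no maximum on $E$. Therefore
$E=\varnothing$. This means that $\xi$ is constant on each component of
$P\setminus\Gamma$ and equals $\mathbf 1_{P_0}$ near $\Gamma$. So the closure of
$X_0$ is a compact domain bounded by $\Gamma$, contrary to \eqref{e:nodomain}.
\end{proof}

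\subsection{Zigzag charts}

Fix a smooth function $\zeta:\R\to\R$ with $\zeta(t)=t$ for $|t|\ge1$ and
$\zeta([-1,1])=[-1,1]$, which has exactly two critical points and is quadratic
near them. Let $D\subset\R^{q-1}$ be the unit disc, and put
$$z:\R^{q-1}\times\R\to\R^{q-1}\times\R,\quad z(y,t)=(y,\zeta(t)),
\qquad Q=D\times[-2,2].$$
The fold $S_0$ of $z$ is a pair of horizontal hyperplanes.

A {\it zigzag chart} of $F\in\fm$ is an embedding $e:Q\to V$ such that
$F\circ de=d(g\circ z)$ for some embedding $g:Q\to W$. By \ref{l:crit}, an
$S$-immersion with a zigzag chart is soft. For a round disc $D'\subset D$ and
$1<r\le2$, we can shrink $Q$ onto $D'\times[-r,r]$ through embeddings which
commute with $z$. So a chart can be {\it shrunk} to any such box.

\begin{stmt}\label{l:charts}
{\bf (Disjoint charts for a family)}
Let $f_s$, $s\in\p K$, be a family of soft maps, and let $p\in V$. After a
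homotopy of the family in $\fM_{soft}$, there are an open covering
$U_1,\dots,U_n$ of $\p K$ and families of zigzag charts $e_{j,s}$ of $f_s$,
$s\in U_j$. For each $s$ these charts are disjoint, and they all miss a fixed
neighborhood of $p$.
\end{stmt}

\begin{proof}
Fix $s_0$ and take a zigzag $\gamma$ of $f_{s_0}$ as in \ref{l:crit}. Thicken
and slightly prolong $c$ to an embedding $g:D\times I\to W$, where $I$ is a
closed interval. If $q=2$, let the segments $g(y\times I)$ lie in leaves. Since
$c$ is transversal to $f_{s_0}$, the $D$-component of $g^{-1}\circ f_s$ is a
submersion near $\gamma$ for $s$ near $s_0$. After shrinking $D$, we get
embeddings $b_s:D\times[-3,3]\to V$ with
$$f_s\circ b_s(y,t)=g(y,u_s(y,t)).$$
Non-degenerate critical points persist, so we can reparametrize the vertical
segments to make $\p_tu_s$ a positive multiple of $\zeta'$. (Here and below the
multiplier is a smooth function.) Since $u(a)<u(b)$, an affine change of the
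coordinate on $I$ gives $u_s(y,-3)<-3$ and $u_s(y,3)>3$. Passing to a thinner
parallel box and to a smaller neighborhood of $s_0$, we make the $b_s$ miss a
neighborhood of $p$.

Cover $\p K$ by finitely many such neighborhoods $U'_j$, with data $g_j$ and
$b_{j,s}$. Choose points $y_j\in\Int D$, one after another, so that the arcs
$g_j(y_j\times I)$ are disjoint. Almost every $y_j$ will do. For $q\ge3$ this is
general position. For $q=2$ it holds because a leaf meets $g_j(D\times I)$ in
countably many segments. Shrink each $D$ to a small disc about $y_j$. Now the
images of the $g_j$ are disjoint, and hence so are those of the $b_{j,s}$.

Take a covering by open sets $U_j$ with $\ol U_j\subset U'_j$. In the $j$-th box
replace $u_s$ by
$$u_s+\lambda\,\rho(s,y)\,\eta(t)\,(\zeta(t)-u_s).$$
Here the cut-off $\rho$ has compact support in $U'_j\times\Int D$ and equals
$1$ on $U_j\times\frac12D$. The cut-off $\eta$ equals $1$ for $|t|\le3-\e$,
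vanishes near $\pm3$, and is monotone in between. For small $\e$ we have
$\eta'\cdot(\zeta-u_s)\ge0$, so the $t$-derivative remains a positive multiple
of $\zeta'$. The maps therefore remain $S$-immersions, and they remain soft
because the vertical segments are zigzags. For $\lambda=1$ and $s\in U_j$, the
restriction of $b_{j,s}$ to $\frac12D\times[-2,2]\cong Q$ is a zigzag chart.
\end{proof}

\section{Proof of the main theorem}

In \ref{ss:ball} and \ref{ss:pleat} the dimension $q\ge2$ and the manifold $W$
are arbitrary.

\subsection{$S$-immersions outside a ball}\label{ss:ball}

\begin{stmt}\label{l:ball}
{\bf (Solving the problem outside a ball)}
Let $F_s\in\fm$, $s\in K$, be holonomic for $s$ near $\p K$. Suppose that all
$F_s$ share disjoint zigzag charts $e_0,\dots,e_n$. Put
$A=\bigcup e_j(\frac34Q)$, and let $B$ be any closed ball in
$V\setminus(A\cup S)$. Then the family can be made holonomic outside $B$ by a
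homotopy which is fixed near $A$ and holonomic for $s$ near $\p K$.
\end{stmt}

\begin{proof}
Choose a tubular neighborhood $N$ of $S$ whose reflection $\alpha$ agrees near
$A$ with the local involution of $z$. Let
$\pi:N\to S\times[0,1)$, $(x,t)\mapsto(x,t^2)$, be the quotient map. Call the
family {\it symmetric} if $F_s\circ d\alpha=F_s$ near $S$. A smooth even
function of $t$ is a smooth function of $t^2$ (Whitney). So this means that
$F_s=\ol F_s\circ d\pi$ for formal immersions $\ol F_s$ of $S\times[0,\e]$.

\smallskip
{\sc Step 1: symmetry.}
For $s$ near $\p K$ we have $F_s=df_s$. Let $\alpha_s$ be the local involution
of $f_s$. We conjugate it to $\alpha$ by Bochner's averaging. Let $\beta_s(v)$
be the midpoint of $v$ and $\alpha\alpha_s(v)$ in an $\alpha$-invariant metric.
Then $\beta_s\alpha_s=\alpha\beta_s$. Moreover $\beta_s$ is the identity on
$S$, on $TV|_S/TS$, and near $A$. So near $S$ the geodesic homotopy from the
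identity to $\beta_s$ is an isotopy. Extend it to $V$, cut it off in $s$, and
transport the family by it. The family is now symmetric for $s$ near $\p K$.

For the remaining $s$, turn the kernel of $F_s$ into that of $d\pi$, and write
$F_s=\wt F_s\circ d\pi$ as in \eqref{e:div}. For $v$ near $S$, the isomorphisms
$\wt F_s(v)$ and $\wt F_s(\alpha v)$ are defined on the same vector space and
are close to each other. Move both to their midpoint, in a fixed metric on the
manifold of such isomorphisms, and damp this homotopy away from $S$. The family
becomes symmetric. Nothing changes near $A$ or for $s$ near $\p K$, and the
same will be true in the next two steps.

\smallskip
{\sc Step 2: a neighborhood of $S$.}
Apply \ref{t:SH} to $\ol F_s$ on each component of
$(S\setminus A)\times[0,\e]$, with $\e$ small. Pull the homotopy back by $\pi$,
and damp it outside a thin neighborhood of $S$. The family is now symmetric, and
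holonomic near $A\cup S$.

\smallskip
{\sc Step 3: the rest.}
Since $V\setminus A$ is connected, we can number the components
$C_1,\dots,C_m$ of $V\setminus(A\cup S)$ so that $B\subset C_m$ and each $C_i$,
$i<m$, borders on some $C_j$, $j>i$, along an open disc
$\Sigma_i\subset S\setminus A$.

For $i=1,\dots,m-1$ in turn, apply \ref{t:SH} to the manifold
$C_i\cup\Sigma_i$, with $t^2$ as the normal coordinate along its boundary
$\Sigma_i$. Use $\alpha$ to copy the homotopy to a thin collar on the other side
of $\Sigma_i$, and damp it inside $C_j$. The resulting family is again symmetric
and holonomic near $A\cup S$, and it is holonomic on $C_1,\dots,C_i$. Finally,
apply \ref{t:SH} to $C_m\setminus\Int B$ and extend the homotopy over $B$.
\end{proof}

\subsection{Pleating with a single zigzag}\label{ss:pleat}

\begin{stmt}\label{l:pleat}
{\bf (Filling the ball)}
Let $G_s:T\R^q\to TW$, $s\in K$, be formal immersions which are holonomic
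outside a compact subset of $\Int K\times\R^q$. Then the family $G_s\circ dz$
can be made holonomic by a homotopy of formal $S_0$-immersions which is fixed
outside a compact subset of $\R^q$ and is holonomic for $s\in\p K$.
\end{stmt}

\begin{proof}
{\sc Step 1: slabs.}
Choose $R$ so that the $G_s$ are holonomic for $|t|\ge R-2$. Identify the slabs
$O_a=\{(y,t):|t-a|\le1\}$ with each other by translations. Apply \ref{t:SH} to
the restrictions $G_s|_{O_a}$, with parameter $(s,a)\in K\times[-R,R]$. We get
immersions $h_{s,a}:O_a\to W$ and homotopies $G^\lambda_{s,a}$ from
$G_s|_{O_a}$ to $dh_{s,a}$, all smooth in $a$. For $|a|\ge R$ we take the
stationary homotopies.

Choose a round disc $\wh D\subset\R^{q-1}$ and a cut-off $\chi(y)$ supported in
$\Int\wh D$, so that the homotopies are stationary wherever $\chi(y)\ne1$.
Where they are stationary, $h_{s,a}$ is the map covered by $G_s$. So $\p_ah$
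vanishes unless $\chi(y)=1$ and $|a|\le R$. By compactness there is $\delta>0$
such that
\begin{equation}\label{e:frame}
\p_yh,\quad \p_th+\mu\,\p_ah\qquad\text{is a frame whenever }|\mu|\le\delta .
\end{equation}

\smallskip
{\sc Step 2: a staircase and a saw.}
There are disjoint closed intervals $I_1,\dots,I_l$ and smooth functions
$\tau,w:\R\to\R$ with the following properties. Here $\zeta_i:I_i\to I_i$ is
the affinely rescaled copy of $\zeta|_{[-2,2]}$.
\begin{itemize}
\item[(a)] $|\tau(t)-t|\le\frac12$ and $|w(t)-t|\le\frac12$ for all $t$, and
$w(t)=t$ for large $|t|$.
\item[(b)] On $I_i$ the function $\tau$ is constant, and $w'$ is a positive
multiple of $\zeta_i'$.
\item[(c)] Outside the $I_i$ we have $w'>0$, and also $|\tau'|\le\delta w'$ if
$|t|\le R+1$.
\end{itemize}
Indeed, cut $[-R-2,R+2]$ into intervals of length $\e\ll\min(1,\delta)$ and let
every other one be an $I_i$. Across each gap between the $I_i$, let $\tau$ climb
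by $2\e$ with slope at most $3$. On the same gap let $w$ have slope $3/\delta$
and equal $t$ at the midpoint. Join these pieces of $w$ by going up, down and up
on each $I_i$.

\smallskip
{\sc Step 3: threading the zigzag.}
Put $Q_i=\wh D\times I_i$, and take disjoint round discs
$D_1,\dots,D_l\subset\R^{q-1}$. Since $q\ge2$, the disc theorem gives a
compactly supported isotopy $\psi^\lambda$ of $\R^q$ such that $\psi=\psi^1$
maps each $D_i\times[-2,2]$ onto $Q_i$, by translating and rescaling the two
factors. Put $\wh z=\psi\circ z\circ\psi^{-1}$. This is a proper map with fold
$\wh S=\psi(S_0)$. It preserves each $Q_i$ and its complement, and
$$\wh z(y,t)=(y,\zeta_i(t))\quad\text{on }Q_i .$$
The homotopy $G_s\circ d(\psi^\lambda\circ z)$ is of the permitted kind and ends
at $G_s\circ d\wh z\circ d\psi$. So it suffices to prove the statement with
$\wh z$ and $\wh S$ in place of $z$ and $S_0$.

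\smallskip
{\sc Step 4: the formula.}
By (c), the map
$$\Phi^\lambda(y,t)=\bigl(y,\ (1-\lambda\chi(y))\,t+\lambda\chi(y)\,w(t)\bigr)$$
is an immersion outside the boxes $Q_i$. Define $Z^\lambda:\R^q\to\R^q$ to be
$\Phi^\lambda\circ\wh z$ outside the boxes, and put
$$Z^\lambda(y,t)=\bigl(y,\ (1-\lambda\chi(y))\,\zeta_i(t)
+\lambda\chi(y)\,w(t)\bigr)\quad\text{on }Q_i .$$
The two expressions agree near $\p Q_i$, where $\chi=0$ or $\zeta_i(t)=t$. By
(b), each $Z^\lambda$ is an $\wh S$-immersion. It coincides with $Z^0=\wh z$
outside a compact set.

Let $T(v)=\tau(t)$, where $(y,t)=\wh z(v)$. This function is constant on each
$Q_i$, and (a) gives $Z^\lambda(v)\in O_{T(v)}$. The required maps are
$$\boxed{\,f_s(v)=h_{s,T(v)}\bigl(Z^1(v)\bigr).\,}$$
We pass from $G_s\circ d\wh z$ to $df_s$ by three successive homotopies:
$$G^\lambda_{s,T}\circ d\wh z,\qquad
dh_{s,T}\circ dZ^\lambda,\qquad
dh_{s,T}\circ dZ^1+\lambda\,\p_ah_{s,T}\,dT .$$
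Here $dh_{s,a}$ is the differential for fixed $a$.

The first two homotopies consist of formal $\wh S$-immersions. So does the third
on the boxes, where $dT=0$. Outside the boxes the third equals
$L^\lambda\circ d\wh z$, where
$$L^\lambda=dh\circ d\Phi^1+\lambda\,\tau'\,\p_ah\,dt .$$
This map is invertible where $\p_ah=0$. At the other points $\chi=1$ and
$|t|\le R+1$, and the columns of $L^\lambda$ are $\p_yh$ and
$w'\p_th+\lambda\tau'\p_ah$. They form a frame by (c) and \eqref{e:frame}. So
the third homotopy also consists of formal $\wh S$-immersions. In particular
$f_s$ is an $\wh S$-immersion.

All three homotopies have compact support. For $s\in\p K$ we have $G_s=dg_s$ and
$h_{s,a}=g_s$. The first and third homotopies are then stationary, and the
second is $d(g_s\circ Z^\lambda)$.
\end{proof}

For a finite set $J$, let $\fm_J$ be the space of formal $S$-immersions
{\it together with} disjoint zigzag charts $e_j$, $j\in J$. Let
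$\fM_J\subset\fm_J$ be the holonomic part.

\begin{stmt}\label{l:rel}
{\bf (The $h$-principle in the presence of charts)}
If $J\ne\varnothing$, then the inclusion $\fM_J\to\fm_J$ is a weak homotopy
equivalence.
\end{stmt}

\begin{proof}
Let $J=\{1,\dots,n\}$. We must deform a given map of pairs
$(K,\p K)\to(\fm_J,\fM_J)$ into $\fM_J$. We may assume that $F_s$ is holonomic
for $s$ near $\p K$. Since $K$ is contractible, isotopy extension gives a family
of diffeomorphisms of $(V,S)$ which makes the charts independent of $s$. We
apply it now and undo it at the end.

Shrink $e_1$ to make room for a parallel chart $e_0$, disjoint from all the
others. Put $\Omega=\Int(\frac34D)\times(-2,2)$, and apply \ref{l:ball} with a
ball $B\subset e_0(\Omega\cap\{t>\frac32\})$. The family does not change near
$e_0(\frac34Q)$, and $z$ is the identity for $|t|\ge1$. So on $\Omega$ we have
$F_s\circ de_0=G_s\circ dz$, where the $G_s$ are formal immersions, holonomic
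outside a compact subset of $\Int K\times\Omega$. Identify $\Omega$ with $\R^q$
by a diffeomorphism which commutes with $z$, and apply \ref{l:pleat}. The
charts $e_1,\dots,e_n$, shrunk to $\frac34Q$, survive both homotopies.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $K$ be the unit disc, and let $F_s\in\fm$, $s\in K$, be holonomic and soft
for $s\in\p K$. We deform this family into $\fM_{soft}$, keeping it there over
$\p K$.

\smallskip
{\sc Charts near $\p K$.}
Choose $p\in S$, apply \ref{l:charts}, and extend the homotopy over $K$. Make
the family radially constant for $|s|\ge\frac12$. The sets $U_1,\dots,U_n$ and
their charts then extend radially to cover $\{|s|>\frac12\}$.

\smallskip
{\sc A chart over the middle of $K$.}
These charts miss a neighborhood of $p$. In that neighborhood thicken an arc
which crosses $S$ twice to an embedding $e_0:2Q\to V$ with
$e_0^{-1}(S)=S_0\cap2Q$. After turning the kernels, we have
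$F_s\circ de_0=\wt F_s\circ dz$ by \eqref{e:div}. Here $\wt F$ maps the
contractible space $K\times2Q$ to the frame bundle of $W$. Hence it is homotopic
to $(s,v)\mapsto d_{z(v)}g$ for some embedding $g:2Q\to W$. Damp the whole
homotopy outside $e_0(Q)$ and near $\p K$. Now $e_0$ is a zigzag chart over
$U_0=\{|s|<\frac34\}$, and the other charts are intact.

\smallskip
{\sc Induction over simplices.}
Triangulate $K$ so finely that
$$J(\Delta)=\{j:\ \Delta\subset U_j\}$$
is non-empty for every simplex $\Delta$. The family and its charts define maps
$\Delta\to\fm_{J(\Delta)}$. For a face $\Delta'$ of $\Delta$ we have
$J(\Delta')\supset J(\Delta)$, and the two maps agree on $\Delta'$ after the
extra charts are forgotten.

By induction on $\dim\Delta$ we construct homotopies of these maps which are
compatible in the same sense and end in $\fM_{J(\Delta)}$. For
$\Delta\subset\p K$ take the stationary homotopy. For any other $\Delta$, the
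faces provide a homotopy of $\p\Delta\to\fm_{J(\Delta)}$ ending in
$\fM_{J(\Delta)}$, and \ref{l:rel} extends it over $\Delta$.

Forgetting all charts, we get a homotopy, fixed over $\p K$, to a family of
$S$-immersions. Each of them has a zigzag chart, and so is soft. \qed

\subsection{Closed target surfaces}\label{ss:closed}

For the case excluded from \ref{t:main}, only surjectivity on homotopy groups
is obtained in \cite{EM11}. It can be settled by changing the foliation.

\begin{stmt}
{\bf (The remaining case)}
The conclusion of \ref{t:main} also holds when $W$ is a closed surface.
\end{stmt}

\begin{proof}
We may assume that $W$ is connected. By \ref{t:dense} there is a foliation $\F$
of the complement of a finite set $\Lambda\subset W$ whose leaves are all dense.
Run the case $q=2$ of \ref{l:crit} on the complement $P'$ of the preimage of
$\Lambda$ in $P$. We need a new reason why $E$ is empty.

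The frontier of $E$ in $P'$ is a nowhere dense union of leaves contained in the
compact set $P_0$. So its image in $W$ is nowhere dense. But a leaf contained in
$P_0$ projects, by path lifting, onto a whole leaf of $\F$, which is dense.
Hence the frontier is empty, and the closure of $E$ is a union of compact
components of $P$. There are none, since such a component would project onto a
component of $M^+$, which is not compact. Thus $E=\varnothing$.

A punctured disc is connected, so $\xi_v$ is also constant near each
$v\in P\setminus P'$. The proof of \ref{l:crit} now ends as before, and the rest
of the argument is unchanged.
\end{proof}

\section{Appendix: immersions and foliations}\label{s:app}

\subsection{The Smale--Hirsch theorem}

\begin{stmt}\label{t:SH}
{\bf (Equidimensional immersions)}
Let $O$ be a connected $q$-manifold, possibly non-compact, with non-empty
boundary. Let $G_s:TO\to TW$, $s\in K$, be formal immersions which are holonomic
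outside a compact subset of $\Int K\times O$. Then the family can be made
holonomic by a homotopy of formal immersions with compact support in
$\Int K\times O$.
\end{stmt}

The support is allowed to meet $\p O$. This is the usual relative parametric
form of the theorem; see \cite{Hi59,Ph67} or \cite[\S7.2]{EM02}. One applies it
to a compact connected domain which contains the non-holonomic set and reaches
$\p O$. Such a domain is built on a collar of its frontier by handles of index
less than $q$. Since the conditions are open, the homotopy can be taken smooth
in $\lambda$, and in any parameter on which the given family depends smoothly.

\subsection{Foliations with dense leaves}

The following fact is used only in \ref{ss:closed}.

\begin{stmt}\label{t:dense}
{\bf (Dense leaves)}
On every closed connected surface, the complement of a suitable finite set
carries a smooth foliation all of whose leaves are dense.
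\end{stmt}

With enough punctures the surface, orientable or not, has a pseudo-Anosov
homeomorphism \cite{Pe88,St17}. Take its stable foliation and delete the
singular points. The leaves are dense by \cite[Expos\'e 9]{FLP79}, applied to
the orientation cover if necessary.

\end{document}
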